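# Optimal low-rank matrix recovery from Clifford orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $O(rd)$ random measurements from any orbit of the multi-qubit Clifford group suffice for uniform, stable and robust recovery of Hermitian $d\times d$ matrices of rank $r$. This order is optimal. For stabilizer states, the previous guarantees were cubic in $r$. We also prove that $O(rd\log^2(2r))$ measurements suffice for every complex projective 3-design.

## 1. Results

Let $H_d$ be the space of Hermitian $d\times d$ matrices, $d\ge2$, with Schatten norms $\|\cdot\|_p$. Let $\sigma_r(X)$ be the $\|\cdot\|_1$-distance from $X$ to the matrices of rank at most $r$. Given unit vectors $\psi_1,\dots,\psi_m$, we observe

$$y=\mathcal A(X)+\omega,\qquad \mathcal A(X)=(\langle\psi_k,X\psi_k\rangle)_{k\le m}.$$

We consider two convex programs:

- **(N)** Minimize $\|Z\|_1$ over $Z\in H_d$ subject to $\|\mathcal A(Z)-y\|_{\ell_q}\le\eta$, where $\eta\ge\|\omega\|_{\ell_q}$.
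- **(P)** Minimize $\|\mathcal A(Z)-y\|_{\ell_q}$ subject to $Z\succeq0$. Here we assume $X\succeq0$ and put $\eta=\|\omega\|_{\ell_q}$.

For $d=2^n$, let $W_a$, $a\in\mathbb F_2^{2n}$, be the Hermitian Pauli matrices. The Clifford group is the normalizer of the Pauli group in $U(d)$. For a unit vector $z$, put

$$\alpha=\sum_a\langle z,W_az\rangle^4\in[1,d],\qquad \nu_r=1+\frac{r\alpha}{d}\le r+1 .$$

Stabilizer states form the orbit with $\alpha=d$. Throughout, $c,C$ are positive absolute constants whose values may change.

### Previous results

Kueng, Zhu and Gross [1] proved recovery by (N) from $m\ge C\nu_r^2\,rd\log d$ random elements of the Clifford orbit of $z$. Their failure probability is $e^{-cm/\nu_r^2}$ and their noise term is $C\nu_r\,d\,m^{-1/q}\eta$. For stabilizer states they need order $r^3d\log d$ measurements. They suggested that the cubic dependence is an artifact, and asked whether the logarithm is needed.

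Gilles [2] extended the bound $r^3d\log d$ to all 3-designs and conjectured that the exponent of $r$ can be reduced to 1.

Huang and Li [3] obtained $m\ge Crd$ for 4-designs, using heavy-tailed covariance estimates such as [4]. That covariance step needs only a 3-design, so we regard the resulting rate $\nu_r^2rd$ for Clifford orbits as known. In particular, the rate $O(d)$ for bounded rank is not new; see also [5].

In a different model, Cho and Kim [6] use $\widetilde O(r)$ whole measurement bases for tomography of a rank-$r$ state.

### New results

**Theorem 1.** Let $d=2^n$, $1\le r\le d$, and let $z\in\mathbb C^d$ be any unit vector. Draw $\psi_1,\dots,\psi_m$ independently and uniformly from the Clifford orbit of $z$, where

$$m\ge C\,rd .$$

With probability at least $1-e^{-cm/\nu_r}$, the following holds for all $X$, $\omega$ and $q\in[1,\infty]$. Every minimizer $Z^\sharp$ of (N), and of (P) if $X\succeq0$, satisfies

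$$\|Z^\sharp-X\|_2\le\frac{\sigma_r(X)}{\sqrt r}+C\,\nu_r^{(1/q-1/2)_+}\,d\,m^{-1/q}\,\eta .\tag{1}$$

For stabilizer states the comparison is as follows.

| | Measurements | Failure probability | Factor multiplying $dm^{-1/q}\eta$ |
|---|---|---|---|
| [1], [2] | $r^3d\log d$ | $e^{-cm/r^2}$ | $r$ |
| [1] combined with [3] | $r^3d$ | $e^{-cm/r^2}$ | $r$ |
| Theorem 1 | $rd$ | $e^{-cm/r}$ | $r^{(1/q-1/2)_+}$ |

Section 9 shows that the last row is optimal up to constants, the noise factor being optimal for $1\le q\le2$.

**Theorem 2.** Let $d\ge2$ and $1\le r\le d$. Draw the $\psi_k$ independently from any weighted complex projective 3-design. If $m\ge C\,rd\log^2(2r)$, then the conclusion of Theorem 1 holds with $r$ in place of $\nu_r$.

This gives the rank exponent conjectured in [2], up to the factor $\log^2(2r)$. We do not know whether that factor is needed for general 3-designs.

### Method

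The small-ball argument of [1] loses powers of $r$ because $\langle\psi,Z\psi\rangle$ can vanish with probability about $1-1/r$. We instead truncate this variable at a level $w(\psi)$ that depends on $\psi$. We show that a small family of such *envelopes* $w$ serves all approximately low-rank $Z$. For each envelope, a barrier argument controls the empirical process without logarithmic loss.

## 2. Preliminaries

Let $\psi$ have the law of $\psi_1$. Write $\mathbb E_m$ and $\mathbb P_m$ for empirical means and frequencies over the sample. Let $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs. Put

$$f_Z(\psi)=d\langle\psi,Z\psi\rangle,\qquad Z^\circ=Z-\tfrac{\operatorname{tr}Z}{d}I,$$

so that $f_Z=\operatorname{tr}Z+f_{Z^\circ}$.

A $t$-design is a finitely supported law with $\mathbb E(\psi\psi^*)^{\otimes t}=\binom{d+t-1}{t}^{-1}P_{[t]}$, where $P_{[t]}$ projects onto the symmetric subspace. Clifford orbits are 3-designs [7]. For every 2-design,

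$$\mathbb Ef_Z=\operatorname{tr}Z,\qquad \mathbb Ef_Z^2=\tfrac d{d+1}\big(\|Z\|_2^2+(\operatorname{tr}Z)^2\big).\tag{2}$$

For $d=2^n$, put

$$\hat Z(a)=\operatorname{tr}(W_aZ),\qquad \xi_a=\langle\psi,W_a\psi\rangle,\qquad \|Z\|_P=\max_{a\ne0}|\hat Z(a)|.$$

Then $f_Z=\sum_a\hat Z(a)\xi_a$, $\sum_a\hat Z(a)^2=d\|Z\|_2^2$, and $\|Z^\circ\|_P=\|Z\|_P\le\|Z\|_1$.

We use the fourth-moment formula of Zhu, Kueng, Grassl and Gross [8], also stated as [1, Theorem 3]. With $Q=d^{-2}\sum_aW_a^{\otimes4}$, a Clifford orbit satisfies

$$\mathbb E(\psi\psi^*)^{\otimes4}=\beta_+P_{[4]}Q+\beta_-P_{[4]}(I-Q),\tag{3}$$

$$\beta_+=\frac{6\alpha}{d^2(d+1)(d+2)},\qquad \beta_-=\frac{24(1-\alpha/d^2)}{(d-1)(d+1)(d+2)(d+4)}.$$

In particular, $0\le d^3\beta_\pm\le6$ and $d^4\beta_-\le24$.

We also use two standard bounds for $\Gamma=\sup_Z|\mathbb E_mh_Z-\mathbb Eh_Z|$. Here $h_Z(\psi)=\phi(\psi,f_Z(\psi))$, and $Z$ ranges over a set on which $\|Z\|_1\le\rho$.

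*Symmetrization and contraction* [9, Lemma 6.3 and Theorem 4.12]. Suppose that $\phi(\psi,0)=0$ and that $\phi(\psi,\cdot)$ is $w(\psi)$-Lipschitz, with $w>0$. These results and trace duality give

$$\mathbb E\Gamma\le\frac{4d\rho}{m}\,\mathbb E\Big\|\sum_k\varepsilon_kw(\psi_k)\psi_k\psi_k^*\Big\|_\infty.\tag{4}$$

*Talagrand's inequality* [10]. If $0\le h_Z\le b$ and $\mathbb Eh_Z^2\le v$ for all $Z$, then with probability at least $1-e^{-u}$,

$$\Gamma\le2\mathbb E\Gamma+C\big(\sqrt{vu/m}+bu/m\big).\tag{5}$$

Finally, for real $s\ge1$, define

$$\mathcal K_s=\{Z\in H_d:\|Z\|_2=1,\ \|Z\|_1\le\sqrt s\}.$$

In Sections 3–6, $\psi$ is uniform on a Clifford orbit unless stated otherwise.

## 3. Products of two measurements

**Lemma 3.** Let $Y,B\in H_d$ be traceless, and put $N=\|Y\|_2^2\|B\|_2^2$.

(a) $\mathbb Ef_Y^2f_B^2\le14N+\frac\alpha d\|Y\|_2^2\|B\|_P^2$.

(b) If $\lambda>0$ and $\lambda\ge4\|Y\|_P\|B\|_P$, then $\mathbb P(|f_Yf_B|\ge\lambda)\le228N/\lambda^2$.

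The point of (b) is that the second term of (a) does not contribute to the tail beyond the stated threshold.

*Proof.* Put $S=\sum_a\hat Y(a)^2\hat B(a)^2$. We first prove

$$\mathbb Ef_Y^2f_B^2\le14N+\frac{\alpha}{d^2}S.\tag{6}$$

This implies (a), because $S\le d\|Y\|_2^2\|B\|_P^2$.

Let $(A_1,\dots,A_4)=(Y,Y,B,B)$ and $A=\bigotimes_iA_i$. Let $\pi\in S_4$ act by permuting tensor factors, and put $\Lambda_\pi=d\operatorname{tr}(\pi QA)$. By (3),

$$\mathbb Ef_Y^2f_B^2=\frac{d^4\beta_-}{24}\sum_\pi\operatorname{tr}(\pi A)+\frac{d^3(\beta_+-\beta_-)}{24}\sum_\pi\Lambda_\pi .\tag{7}$$

The trace $\operatorname{tr}(\pi A)$ is a product of traces over the cycles of $\pi$. It vanishes if $\pi$ has a fixed point. For the other nine permutations its modulus is at most $N$. So the first term of (7) is at most $9N$.

Index the standard basis by $\mathbb F_2^n$. Each Pauli matrix is a shift times a diagonal character, up to a fourth root of unity. Summing over the characters gives (compare [11])

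$$dQ=\sum_{u}\ \sum_{x_1+x_2+x_3+x_4=0}|x_1+u,\dots,x_4+u\rangle\langle x_1,\dots,x_4|.$$

Hence, with the same range of summation,

$$\Lambda_\pi=\sum_{u,x}\prod_{i=1}^4A_i(x_i,\,x_{\pi(i)}+u).$$

If $\kappa$ lies in the Klein four-group $V_4$, then $x_{\kappa(i)}+x_i$ does not depend on $i$. Shifting $u$ therefore shows that $\Lambda_{\kappa\pi}=\Lambda_\pi$. In particular, $\Lambda_\pi=d\operatorname{tr}(QA)=S/d$ for $\pi\in V_4$.

Every other coset of $V_4$ contains a nonidentity permutation fixing 4. After relabelling, it is $(12)$ or $(123)$. The four index pairs are then, respectively,

$$(x_1,x_2+u),\ (x_2,x_1+u),\ (x_3,x_3+u),\ (x_4,x_4+u),$$

$$(x_1,x_2+u),\ (x_2,x_3+u),\ (x_3,x_1+u),\ (x_4,x_4+u).$$

In both cases the first and fourth pairs together determine $(x,u)$, and so do the second and third. Cauchy–Schwarz gives $|\Lambda_\pi|\le\prod_i\|A_i\|_2=N$ for all 20 permutations outside $V_4$. Thus the second term of (7) is at most $5N+d^2\beta_+S/6$. This proves (6).

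For (b) we need two facts about distinct nonzero $a,b$:

$$\mathbb E\xi_a^2\xi_b^2\le\frac{14}{d^2},\qquad \mathbb E\xi_a^4=\frac{\alpha-1}{d^2-1}\ge\frac{\alpha-1}{d^2}.$$

The first is (6) applied to $W_a,W_b$. The second holds because the Clifford group permutes the nonidentity Pauli matrices transitively, up to sign.

Define

$$D_a=\hat Y(a)\hat B(a)\xi_a^2,\qquad D=\sum_aD_a,\qquad U=\sum_{a\ne b}|D_a||D_b|.$$

Since $\sum_a|\hat Y(a)\hat B(a)|\le d\sqrt N$, we have $\mathbb EU\le14N$ and $S\le d^2N$.

Replacing $\psi$ by $W_b\psi$ preserves its law and leaves $D$ unchanged. It multiplies each $\xi_a$ by a character of $b$, and different $a$ give different characters. So the average of $(f_Yf_B)(W_b\psi)$ over $b$ is $D$. It follows that $\mathbb E[f_Yf_BD]=\mathbb ED^2$. Using (6) and $D^2\ge\sum_aD_a^2-U$, we get

$$\mathbb E(f_Yf_B-D)^2=\mathbb Ef_Y^2f_B^2-\mathbb ED^2\le14N+\frac{S}{d^2}+14N\le29N.$$

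Thus $\mathbb P(|f_Yf_B-D|\ge\lambda/2)\le116N/\lambda^2$.

Put $D_*=\sum_a|D_a|$. Each $|D_a|$ is at most $\lambda/4$, so $D_*^2\le\lambda D_*/4+U$. If $|D|\ge\lambda/2$, this forces $U\ge\lambda^2/8$. By Markov's inequality, that event has probability at most $112N/\lambda^2$. Adding the two bounds proves (b). ∎

## 4. A weighted matrix sum without a logarithm

We use the barrier method of Batson, Spielman and Srivastava [12], with random shifts as in Srivastava and Vershynin [13]. The potential is the one associated with the $\ell_{1/2}$ regularizer of Allen-Zhu, Liao and Orecchia [14].

**Lemma 4.** Let $R\ge1$. Let $Y\in H_d$ be traceless, with $\|Y\|_2\le1$ and $\|Y\|_P\le R$. Suppose that the function $w$ satisfies $0\le w\le\min\{R,\max(1,|f_Y|)\}$. Then

$$\mathbb E\Big\|\sum_{k=1}^m\varepsilon_kw(\psi_k)\psi_k\psi_k^*\Big\|_\infty\le C\big(R+\sqrt{m/d}\big).$$

For $w\equiv1$ and $R=1$, the bound holds for every 2-design in every dimension $d\ge2$.

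*Proof.* We have $w^2\le1+f_Y^2$, so $\mathbb Ew^2\le2$. If $B\succeq0$, then $\|B^\circ\|_2$ and $\|B^\circ\|_P$ are at most $\operatorname{tr}B$. By (2) and Lemma 3(a),

$$\mathbb Ew^2f_B^2\le4(\operatorname{tr}B)^2+2\mathbb E(1+f_Y^2)f_{B^\circ}^2\le36(\operatorname{tr}B)^2.\tag{8}$$

Put $h=16R+\sqrt{m/d}$, and define

$$F(M)=\min_{u>\lambda_{\max}(M)}\Big\{u+\frac{h^2}{d}\operatorname{tr}(uI-M)^{-1}\Big\}.$$

Then $F(M)\ge\lambda_{\max}(M)$ and $F(0)=2h$. We claim that for every fixed $M\in H_d$,

$$\mathbb EF(M+\varepsilon w\psi\psi^*)\le F(M)+\frac C{hd}.\tag{9}$$

Let $u$ be the minimizer for $M$. Put $G_t=((u+t)I-M)^{-1}$ for $t\ge0$, and $G=G_0$. Stationarity and Cauchy–Schwarz give

$$\operatorname{tr}G^2=d/h^2,\qquad \operatorname{tr}G\le d/h.$$

Let $\delta=\delta(\psi)$ be the least $t\ge0$ such that $w\langle\psi,G_t\psi\rangle\le1/2$. It does not depend on $\varepsilon$.

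*The expected shift.* If $\delta>t$, then $wf_{G_t}>d/2$. Also $w\operatorname{tr}G_t\le Rd/h\le d/16$. Hence

$$|f_{G_t^\circ}|>d/4\qquad\text{or}\qquad|f_Yf_{G_t^\circ}|>d/4.$$

Apply Chebyshev's inequality to the first event. Lemma 3(b) applies to the second, because $4\|Y\|_P\|G_t^\circ\|_P\le4Rd/h\le d/4$. We obtain $\mathbb P(\delta>t)\le Cd^{-2}\operatorname{tr}G_t^2$. Therefore

$$\mathbb E\delta\le\frac C{d^2}\int_0^\infty\operatorname{tr}G_t^2\,dt=\frac{C\operatorname{tr}G}{d^2}\le\frac C{hd}.$$

*The change in the trace.* Put $g=w\langle\psi,G_\delta\psi\rangle\le1/2$. The matrix $G_\delta^{-1}-\varepsilon w\psi\psi^*$ is positive definite for both signs. By the Sherman–Morrison formula,

$$\mathbb E_\varepsilon\operatorname{tr}\big(G_\delta^{-1}-\varepsilon w\psi\psi^*\big)^{-1}
=\operatorname{tr}G_\delta+\frac{wg\langle\psi,G_\delta^2\psi\rangle}{1-g^2}
\le\operatorname{tr}G+\frac{4w^2f_Gf_{G^2}}{3d^2}.$$

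By (8) and Cauchy–Schwarz,

$$\mathbb Ew^2f_Gf_{G^2}\le36\operatorname{tr}G\operatorname{tr}G^2\le36d^2/h^3.$$

Using $u+\delta$ as a trial point in the definition of $F$ now gives

$$\mathbb EF(M+\varepsilon w\psi\psi^*)\le F(M)+\mathbb E\delta+\frac{48}{hd},$$

which proves (9).

Let $M_m$ be the sum in the lemma. Iterating (9) gives

$$\mathbb E\lambda_{\max}(M_m)\le2h+\frac{Cm}{hd}\le Ch.$$

By symmetry the same bound holds for $-M_m$. Moreover,

$$\|M_m\|_\infty\le\lambda_{\max}(M_m)+\lambda_{\max}(-M_m)+|\operatorname{tr}M_m|/d,$$

and $\mathbb E|\operatorname{tr}M_m|\le\sqrt{2m}$. This proves the bound.

When $Y=0$, the argument needs only (2) and not Lemma 3. This gives the last assertion. ∎

## 5. Covering numbers in the Pauli seminorm

Let $\mathcal N_t$ be a smallest subset of $\mathcal K_s$ such that every $Z\in\mathcal K_s$ has some $Z'\in\mathcal N_t$ with $\|Z-Z'\|_P\le t$. Put $L=\log(2d^2)$.

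**Lemma 5.**

(a) $\log|\mathcal N_t|\le4dL/t^2$ for every $t>0$.

(b) $\log|\mathcal N_4|\le d+3s^2L^2$.

Part (b) combines Maurey's empirical method with Bell sampling. Huang, Kueng and Preskill [15] used Bell sampling to estimate all squared Pauli expectations simultaneously.

*Proof.* In each part we label the elements of $\mathcal K_s$ so that elements with equal labels are close. One representative of each label then forms a net.

(a) Label $Z$ by the vector $(2\hat Z(a)/t)_{a\ne0}$, with its entries rounded toward zero. Equal labels imply $\|Z-Z'\|_P\le t$.

The label is an integer vector, so its $\ell_1$ norm is at most its squared $\ell_2$ norm, which is at most $4d/t^2$. It is therefore a sum of $\lfloor4d/t^2\rfloor$ vectors, each zero or a signed coordinate vector. There are at most $(2d^2)^{4d/t^2}$ such sums.

(b) The matrices $W_a\otimes W_a$ commute. Let $(e_b)_{b\le d^2}$ be a common orthonormal eigenbasis, with eigenvalues $\chi_b(a)\in\{\pm1\}$. Then

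$$\hat Z(a)^2=\sum_b\gamma_b\chi_b(a),\qquad \gamma_b=\langle e_b,(Z\otimes Z)e_b\rangle,\qquad\sum_b|\gamma_b|\le\|Z\|_1^2\le s.$$

So the function $\hat Z^2$ is a convex combination of the $2d^2$ functions $\pm s\chi_b$.

Sample $k=\lfloor2s^2L\rfloor+1$ functions independently from this combination, and let $g$ be their average. By Hoeffding's inequality, the bound

$$\max_a|g(a)-\hat Z(a)^2|\le1$$

fails with probability at most $2d^2e^{-k/(2s^2)}<1$. Fix a $g$ satisfying this bound for each $Z$. At most $e^{kL}\le e^{3s^2L^2}$ functions $g$ can occur.

On the set $\{a:g(a)\ge2\}$ we have $\hat Z(a)^2\ge1$, so this set has at most $d$ elements. Label $Z$ by $g$ and by the signs of $\hat Z$ on this set. There are at most $2^de^{3s^2L^2}$ labels.

Suppose that $Z,Z'$ have the same label. Where $g(a)<2$, both coefficients have modulus at most $\sqrt3$. Where $g(a)\ge2$, they have the same sign and modulus at least 1, and their squares differ by at most 2. In both cases they differ by at most 4. ∎

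## 6. The lower bound for Clifford orbits

**Proposition 6.** Let $s\ge1$ and $\nu=1+s\alpha/d$. If $m\ge Csd$, then with probability at least $1-e^{-cm/\nu}$,

$$\inf_{Z\in\mathcal K_s}\mathbb E_m\min(f_Z^2,\nu)\ge c.$$

*Proof.* Note that $\nu\le2s$. For $Z'\in\mathcal K_s$ and $1\le T\le\sqrt\nu$, define the envelope

$$w_{Z',T}=\min\{T,\max(1,|f_{Z'^\circ}|)\}.$$

Put

$$c_0=\tfrac1{1710},\qquad K^2=\tfrac{12800}{c_0},\qquad t_0=4,\qquad t_1=4\sqrt L,$$

$$T_0=\min(\sqrt\nu,Kt_1),\qquad T_1=\sqrt\nu .$$

We use the two families $\mathcal W_i=\{w_{Z',T_i}:Z'\in\mathcal N_{t_i}\}$, $i=0,1$.

**Step 1: the families are small.** We claim that

$$T_i^2\log|\mathcal W_i|\le Csd\qquad(i=0,1).\tag{10}$$

For $i=1$, Lemma 5(a) gives $\log|\mathcal W_1|\le d/4$, and $T_1^2\le2s$.

For $i=0$ there are two cases. If $s\ge L^2$, Lemma 5(a) bounds the left side of (10) by

$$16K^2L\cdot dL/4\le4K^2sd.$$

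If $s<L^2$, Lemma 5(b) bounds it by $2s(d+3L^6)\le Csd$.

**Step 2: every matrix has a suitable envelope.** We claim that there is an absolute constant $c_1>0$ such that every $Z\in\mathcal K_s$ has some $w\in\mathcal W_0\cup\mathcal W_1$ with

$$\mathbb E\min(f_Z^2,w^2)\ge c_1.\tag{11}$$

By (2), $f_Z$ has variance at most 1. If $|\operatorname{tr}Z|\ge3$, then $\mathbb P(|f_Z|\ge1)\ge3/4$. Every envelope is at least 1, so (11) follows.

Now assume $|\operatorname{tr}Z|<3$, and put $\mu(T)=\mathbb E\min(f_Z^2,T^2)$. By (2) and Lemma 3(a),

$$\mathbb Ef_Z^2\ge\tfrac23,\qquad \mathbb Ef_Z^4\le8(81+14+s\alpha/d)\le760\nu.$$

Apply the inequality $\min(x^2,b)\ge x^2-x^4/(4b)$ with $b=570\nu$. It gives $\mu(\sqrt{570\nu})\ge1/3$, and hence

$$\mu(\sqrt\nu)\ge c_0.\tag{12}$$

Let $t\ge4$, and let $Z'\in\mathcal K_s$ satisfy $\|Z-Z'\|_P\le t$. Put $w=w_{Z',T}$ and

$$\zeta=f_Z-f_{Z'^\circ}=\operatorname{tr}Z+f_{(Z-Z')^\circ}.$$

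Since $\|Z-Z'\|_2\le2$, Lemma 3(a) gives

$$\mathbb E\zeta^4\le8(81+224+4t^2)\le200t^2.$$

We also have the pointwise inequality

$$\min(f_Z^2,T^2)\le\min(f_Z^2,K^2t^2)+4\min(f_Z^2,w^2)+\frac{16\zeta^4}{K^2t^2}.$$

To check it, consider three cases.

- If $|f_Z|\le Kt$, the first term suffices.
- If $|f_{Z'^\circ}|\ge|f_Z|/2$, then $w\ge\min(T,|f_Z|/2)$, and the second term suffices.
- Otherwise $2|\zeta|\ge|f_Z|>Kt$, and the third term is at least $f_Z^2$.

Taking expectations yields

$$\mu(T)\le\mu(Kt)+4\,\mathbb E\min(f_Z^2,w^2)+c_0/4.\tag{13}$$

Suppose first that $\mu(T_0)\ge c_0/2$. Apply (13) with $(t,T)=(t_0,T_0)$ and an approximant $Z'\in\mathcal N_{t_0}$. Since $w\ge1$,

$$\mu(4K)\le16K^2\,\mathbb E\min(f_Z^2,w^2).$$

So (11) holds with $c_1=c_0/(64K^2+16)$.

Suppose instead that $\mu(T_0)<c_0/2$. Then (12) forces $T_0=Kt_1$. Apply (13) with $(t,T)=(t_1,T_1)$ and an approximant $Z'\in\mathcal N_{t_1}$. Together with (12), it gives $\mathbb E\min(f_Z^2,w^2)\ge c_0/16\ge c_1$. This proves (11).

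**Step 3: concentration.** Fix $w\in\mathcal W_i$, and put

$$\Gamma_w=\sup_{Z\in\mathcal K_s}\big|(\mathbb E_m-\mathbb E)\min(f_Z^2,w^2)\big|.$$

The map $x\mapsto\min(x^2,w^2)$ is $2w$-Lipschitz. By (4) and Lemma 4 with $R=\sqrt{2s}$,

$$\mathbb E\Gamma_w\le C\Big(\frac{sd}m+\sqrt{\frac{sd}m}\Big)\le\frac{c_1}8$$

once $m/(sd)$ is large enough.

The functions in this class are bounded by $T_i^2$. Their second moments are at most $T_i^2\,\mathbb Ew^2\le2T_i^2$. So (5) gives

$$\mathbb P(\Gamma_w>c_1/2)\le e^{-cm/T_i^2}.$$

By (10) and $m\ge Csd$, a union bound shows that all $\Gamma_w$ are at most $c_1/2$, except with probability at most

$$\sum_{i=0,1}|\mathcal W_i|e^{-cm/T_i^2}\le2e^{-cm/(2\nu)}.$$

The factor 2 can be absorbed because $m/\nu$ is large. Now (11) and $w^2\le\nu$ give the proposition. ∎

## 7. The lower bound for 3-designs

Here we combine a dyadic level-set decomposition, in the spirit of Haviv and Regev [16], with the PAC-Bayesian method, as used for lower tails by Oliveira [17].

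**Proposition 7.** Let $\psi$ be drawn from a 3-design, and let $s\ge1$. If $m\ge Csd\log^2(2s)$, then with probability at least $1-e^{-cm/s}$,

$$\inf_{Z\in\mathcal K_s}\mathbb E_m\min(f_Z^2,s)\ge c.$$

*Proof.* Let $Z\in\mathcal K_s$ have positive and negative parts $Z_\pm$. Put $|Z|=Z_++Z_-$ and $\tau=\operatorname{tr}Z$. As in [2], the 3-design identity gives

$$\mathbb Ef_Z^2f_{|Z|}=\frac{d^2}{(d+1)(d+2)}\Big[(\tau^2+1)\|Z\|_1+2\tau\operatorname{tr}(Z|Z|)+2\|Z\|_3^3\Big]\le4\sqrt s\,(1+\tau^2).$$

Let $E_Z=\{\psi:f_{|Z|}(\psi)\le12\sqrt s\}$. The last bound and (2) imply $\mathbb E[f_Z^2\mathbf 1_{E_Z}]\ge1/3$.

Let $\mathcal T=\{2^j:j\ge-1,\ 2^j\le12\sqrt s\}$. On $E_Z$ we have $|f_Z|\le12\sqrt s$, and so

$$f_Z^2\le\tfrac14+4\sum_{t\in\mathcal T}t^2\mathbf 1\{|f_Z|\ge t\}.$$

It follows that

$$\sum_{t\in\mathcal T}t^2\,\mathbb P(E_Z\cap\{|f_Z|\ge t\})\ge\tfrac1{48}.\tag{14}$$

*A randomized test for one level.* Fix $t\in\mathcal T$, and put

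$$\delta=\frac{10^{-6}}s,\qquad\theta=\frac t{168\sqrt s}\le\frac12,\qquad k=k_t=\lceil4\theta^{-2}\log(4/\delta)\rceil.$$

Let $\rho_Z$ be the law of $g=(g_i^+,g_i^-)_{i\le k}$. Its entries are independent circular complex Gaussian vectors with covariances $\Sigma_\pm=I+dZ_\pm/\sqrt s$. Let $\rho_0$ be the corresponding law with identity covariances. Then

$$\mathrm{KL}(\rho_Z\|\rho_0)=k\sum_\pm(\operatorname{tr}\Sigma_\pm-d-\log\det\Sigma_\pm)\le kd.$$

Define a test, which does not depend on $Z$, by

$$S_\pm=\frac1k\sum_{i\le k}|\langle\psi,g_i^\pm\rangle|^2,\qquad
\Phi(g,\psi)=\mathbf 1\Big\{S_++S_-\le21,\ |S_+-S_-|\ge\frac t{2\sqrt s}\Big\}.$$

Fix $\psi$, and put $v_\pm=1+f_{Z_\pm}/\sqrt s$, so that $v_+-v_-=f_Z/\sqrt s$. Under $\rho_Z$, each $S_\pm/v_\pm$ is an average of $k$ independent standard exponential variables. By Chernoff's bound, both ratios lie in $[1-\theta,1+\theta]$ except with probability at most $4e^{-k\theta^2/4}\le\delta$. When they do, we have two implications.

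- If $\psi\in E_Z$ and $|f_Z|\ge t$, then $v_++v_-\le14$. Hence $S_++S_-\le21$ and $|S_+-S_-|\ge t/\sqrt s-14\theta$, so $\Phi=1$.
- If $\Phi=1$, then $v_++v_-\le42$. Hence $|f_Z|\ge t/2-42\theta\sqrt s=t/4$.

Therefore

$$\tfrac12\mathbf 1_{E_Z\cap\{|f_Z|\ge t\}}\le\int\Phi\,d\rho_Z\le\mathbf 1\{|f_Z|\ge t/4\}+\delta.\tag{15}$$

*Uniformity in $Z$.* Put $J(g)=m(\frac12\mathbb E_\psi\Phi-\mathbb E_m\Phi)$. A Bernoulli variable $\Phi$ with mean $p$ satisfies $\mathbb Ee^{-\Phi}\le e^{-p/2}$. Hence $\mathbb Ee^{J(g)}\le1$ for every $g$.

By Markov's inequality, $\int e^J d\rho_0\le e^{\delta m}$ with probability at least $1-e^{-\delta m}$. On this event, the entropy inequality

$$\int J\,d\rho_Z\le\mathrm{KL}(\rho_Z\|\rho_0)+\log\int e^J d\rho_0$$

and (15) give, for all $Z\in\mathcal K_s$ simultaneously,

$$\mathbb P_m(|f_Z|\ge t/4)\ge\tfrac14\mathbb P(E_Z\cap\{|f_Z|\ge t\})-2\delta-\frac{k_td}m.\tag{16}$$

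*Summing the levels.* We have $|\mathcal T|\le C\log(2s)$ and $t^2k_t\le Cs\log(2s)$. Also,

$$\sum_{t\in\mathcal T}t^2\le192s,\qquad\sum_{t\in\mathcal T}t^2\mathbf 1\{|x|\ge t/4\}\le192\min(x^2,s).$$

Multiply (16) by $t^2$, sum over $\mathcal T$, and use (14). This gives

$$192\,\mathbb E_m\min(f_Z^2,s)\ge\frac1{192}-384s\delta-\frac{Csd\log^2(2s)}m\ge\frac1{384}.$$

The failure probability is at most $|\mathcal T|e^{-\delta m}\le e^{-cm/s}$. ∎

## 8. Proof of Theorems 1 and 2

We follow the usual null space argument (compare [18]). Put $s=144r$. Let $\nu=1+s\alpha/d\le144\nu_r$ for Theorem 1, and $\nu=s$ for Theorem 2.

For $1\le q\le2$, use $\min(x^2,\nu)\le\nu^{1-q/2}|x|^q$. For $q\ge2$, use monotonicity of the empirical $L^q$ norms. Proposition 6 or 7 then gives, for all $\Delta\in H_d$ and all $q$,

$$\|\Delta\|_2\le\frac{\|\Delta\|_1}{12\sqrt r}+C\nu^{(1/q-1/2)_+}dm^{-1/q}\|\mathcal A\Delta\|_{\ell_q}.\tag{17}$$

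Indeed, if the first term on the right is smaller than $\|\Delta\|_2$, then $\Delta/\|\Delta\|_2\in\mathcal K_s$.

To treat (P), we also need to control the trace. If $\|\Delta\|_1=1$, then $\mathbb Ef_\Delta^2\le2$ by (2). Since $\min(|x|,2)\ge|x|-x^2/8$,

$$\mathbb E\min(|f_\Delta|,2)\ge|\operatorname{tr}\Delta|-\tfrac14.$$

Apply (4), (5) and Lemma 4 with $w\equiv1$. For $m\ge Cd$, with probability at least $1-e^{-cm}$, all the corresponding empirical means are within $1/4$ of their expectations. By homogeneity, for all $\Delta$ and $q$,

$$|\operatorname{tr}\Delta|\le\tfrac12\|\Delta\|_1+dm^{-1/q}\|\mathcal A\Delta\|_{\ell_q}.\tag{18}$$

After adjusting constants, (17) and (18) hold together with the probability claimed in the theorems. We work on this event.

Let $\Delta=Z^\sharp-X$. Both programs give $\|\mathcal A\Delta\|_{\ell_q}\le2\eta$. Let $\Pi$ project onto $r$ eigenvectors of $X$ whose eigenvalues have largest modulus, and put $\Pi'=I-\Pi$. Pinching and the triangle inequality give

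$$\|X+\Delta\|_1\ge\|X\|_1-2\sigma_r(X)-\|\Pi\Delta\Pi\|_1+\|\Pi'\Delta\Pi'\|_1.$$

The matrices $\Pi\Delta\Pi$ and $\Delta-\Pi'\Delta\Pi'$ have ranks at most $r$ and $2r$. Their Frobenius norms are at most $\|\Delta\|_2$. Hence

$$\|\Delta\|_1\le\|Z^\sharp\|_1-\|X\|_1+2\sigma_r(X)+3\sqrt r\,\|\Delta\|_2.$$

For (N), the difference $\|Z^\sharp\|_1-\|X\|_1$ is nonpositive. For (P), it equals $\operatorname{tr}\Delta$, and (18) applies. In both cases,

$$\|\Delta\|_1\le4\sigma_r(X)+6\sqrt r\,\|\Delta\|_2+4dm^{-1/q}\eta.$$

Substitute this into (17) and move $\frac12\|\Delta\|_2$ to the left. This gives (1). ∎

## 9. Optimality of Theorem 1

**Number of measurements.** Exact recovery makes $\mathcal A$ injective on the positive semidefinite matrices of rank $r$. These form a manifold of dimension $2rd-r^2\ge rd$. By invariance of domain, $m\ge rd$ is necessary for any measurements and any decoder.

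For the other two claims, let $\psi$ be a uniform stabilizer state, and let $r=2^j$ with $1\le j\le n$. Put

$$B=\operatorname{diag}(1,-1)\otimes I_2^{\otimes(j-1)}\otimes\operatorname{diag}(1,0)^{\otimes(n-j)}=B_+-B_-,$$

where $B_\pm$ are orthogonal projectors of rank $r/2$. The matrix $B$ is a linear combination of $d/r$ nonidentity Pauli matrices. For $a\ne0$, we have $\xi_a\in\{0,\pm1\}$, and $\mathbb E\xi_a^2=1/(d+1)$ by (2). A union bound gives

$$\mathbb P(f_B\ne0)\le1/r.$$

**Failure probability.** With probability at least $(1-1/r)^m\ge4^{-m/r}$, we have $\mathcal A(B_+)=\mathcal A(B_-)$. No decoder can then recover both matrices. So the exponent $m/r$ is optimal up to a constant.

**Noise factor.** Fix $1\le q\le2$. Hölder's inequality and (2) give $\mathbb E|f_B|^q\le r^{q/2-1}\|B\|_2^q$. By Markov's inequality, with probability at least $1/2$,

$$\|\mathcal A(B)\|_{\ell_q}\le\eta:=2m^{1/q}r^{1/2-1/q}\|B\|_2/d.$$

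The data $y=\mathcal A(B_+)$ are then consistent with both $B_+$ and $B_-$ at noise level $\eta$. On one of them, every decoder has error at least

$$\tfrac12\|B\|_2=\tfrac14\,r^{1/q-1/2}\,d\,m^{-1/q}\eta .$$

This matches the noise term in (1).

## References

1. R. Kueng, H. Zhu, D. Gross, *Low rank matrix recovery from Clifford orbits*, arXiv:1610.08070.
2. T. Gilles, *Stable low-rank matrix recovery from 3-designs*, arXiv:2512.11642.
3. G. Huang, S. Li, *Low-rank matrix recovery via heavy-tailed quadratic sampling*, arXiv:2607.08671.
4. K. Tikhomirov, *Sample covariance matrices of heavy-tailed distributions*, arXiv:1606.03557.
5. Z. Yang, B. Xiao, H. Zhu, *Sharp uniform Fisher information bounds from projective designs*, arXiv:2611.17288.
6. G. Cho, D. Kim, *Shadow bootstrapping: Nearly minimal-setting pure-state tomography with shallow Clifford measurements*, arXiv:2611.06073.
7. H. Zhu, *Multiqubit Clifford groups are unitary 3-designs*, arXiv:1510.02619; Z. Webb, *The Clifford group forms a unitary 3-design*, arXiv:1510.02769.
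8. H. Zhu, R. Kueng, M. Grassl, D. Gross, *The Clifford group fails gracefully to be a unitary 4-design*, arXiv:1609.08172.
9. M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
10. O. Bousquet, *A Bennett concentration inequality and its application to suprema of empirical processes*, C. R. Math. Acad. Sci. Paris 334 (2002).
11. D. Gross, S. Nezami, M. Walter, *Schur–Weyl duality for the Clifford group with applications*, arXiv:1712.08628.
12. J. Batson, D. Spielman, N. Srivastava, *Twice-Ramanujan sparsifiers*, SIAM J. Comput. 41 (2012).
13. N. Srivastava, R. Vershynin, *Covariance estimation for distributions with $2+\varepsilon$ moments*, arXiv:1106.2775.
14. Z. Allen-Zhu, Z. Liao, L. Orecchia, *Spectral sparsification and regret minimization beyond matrix multiplicative updates*, STOC 2015.
15. H.-Y. Huang, R. Kueng, J. Preskill, *Information-theoretic bounds on quantum advantage in machine learning*, Phys. Rev. Lett. 126 (2021).
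16. I. Haviv, O. Regev, *The restricted isometry property of subsampled Fourier matrices*, SODA 2016.
17. R. I. Oliveira, *The lower tail of random quadratic forms with applications to ordinary least squares*, Probab. Theory Related Fields 166 (2016).
18. M. Kabanava, R. Kueng, H. Rauhut, U. Terstiege, *Stable low-rank matrix recovery via null space properties*, arXiv:1507.07184.
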